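\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\CT}{\textit{CT}}
\newcommand{\N}{\mathbb N}
\newcommand{\MIN}{\mathrm{MIN}}
\newcommand{\ph}{\varphi}
\renewcommand{\le}{\leqslant}\renewcommand{\ge}{\geqslant}

\title{On guessing which programs are minimal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A program is minimal if no smaller program computes the same function.
Minimality is undecidable. In 1998 Schaefer asked whether it can be
decidable in the following weak sense: for some G\"odel numbering and
some $k$, an algorithm labels any $k$ given programs as minimal or
non-minimal so that at least one label is correct.
The answer was known to be negative for $k=2$, and for all $k$ in
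optimal numberings.
We show that it is negative for every G\"odel numbering and every $k$,
even if the algorithm has an oracle for the halting problem.
It follows that, in the worst case, no probabilistic algorithm guesses
which of $k$ programs are minimal better than $k$ coin tosses do,
and that no oracle reduces this task to fewer than $k$ queries.
The proof is based on a game with counters.
\end{abstract}

\section{Introduction}

A programming language can be viewed as an effective list
$\ph_0,\ph_1,\dots$ of partial computable functions, called a
\emph{numbering}. The number $x$ is a \emph{program} for $\ph_x$.
The usual languages are \emph{G\"odel numberings}: programs of any other
numbering can be translated into them by an algorithm.
The set of minimal programs of $\ph$ is
$$
\MIN_\ph=\{x\mid \ph_y\ne\ph_x\text{ for all }y<x\}.
$$
For every G\"odel numbering this set has no infinite computably
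enumerable subset~\cite{blum} and is Turing equivalent to
$0''$~\cite{meyer}.

An algorithm may still be able to say something about an undecidable
set $A\subseteq\N$ when it is given several numbers at once.
By a \emph{$k$-tuple} we mean a sequence $\bar x=(x_1,\dots,x_k)$ of
pairwise different natural numbers. Let $A(\bar x)$ be the $k$-bit
string whose $i$th bit is 1 iff $x_i\in A$.
A total function $f$ from $k$-tuples to $\{0,1\}^k$ is a
\emph{$k$-approximation} to $A$ if, for every $\bar x$, the strings
$f(\bar x)$ and $A(\bar x)$ agree in at least one position.
A set with a computable $k$-approximation is called
\emph{$(1,k)$-recursive}. For example, the set of rationals below any
fixed real is $(1,2)$-recursive: we say ``yes'' about the smaller of
two rationals and ``no'' about the larger one.
So such sets occur in all Turing degrees.

Schaefer~\cite{sch} posed the following problem
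(see also~\cite[Section~1]{tz}):
\begin{itemize}
\item Are there a G\"odel numbering $\ph$ and a number $k$ such that
$\MIN_\ph$ is $(1,k)$-recursive?
\end{itemize}

\emph{The known answers.}
Schaefer ruled out $k=2$, and he built one G\"odel numbering for which
no $k$ works. Teutsch and Zimand extended both results, and left the
case $k>2$ for general G\"odel numberings open. The two classes of
numberings in their theorem are defined in the next section.

\begin{theorem}[\cite{tz}]\label{th-known}
If $\ph$ is computably bounded, then $\MIN_\ph$ is not
$(1,2)$-recursive. If $\ph$ is optimal, then $\MIN_\ph$ is not
$(1,k)$-recursive for any $k$.
\end{theorem}

The proof of the second statement uses the fact that minimal programs
of an optimal numbering fill a constant fraction of suitable intervals.
In a G\"odel numbering they can be extremely sparse.
Nor can the answer be inherited from the halting problem, which has no
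bounded truth-table reduction to $\MIN_\ph$~\cite{fs}.
Moreover, the choice of a G\"odel numbering does matter for two close
relatives of $\MIN_\ph$, the set of shortest descriptions and the set
of domain-random strings: their truth-table degrees depend on
it~\cite{st}.

\emph{The new answers.}
We solve Schaefer's problem in the negative. For every G\"odel
numbering $\ph$ and every $k$, the set $\MIN_\ph$ has no computable
$k$-approximation, and even no $0'$-computable one
(Theorem~\ref{th-main}).
This holds for all computably bounded numberings, so both parts of
Theorem~\ref{th-known} are strengthened. It also holds for programs of
minimal length and for programs that are only close to minimal.
From this we obtain exact bounds for guessing and for computing with
few queries (Theorem~\ref{th-guess}), and we learn which
$\Sigma^0_2$ oracles above $0'$ can approximate $\MIN_\ph$
(Theorem~\ref{th-oracles}).

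Our starting point is Vereshchagin's method~\cite{ver} for proving
lower bounds on total conditional complexity, an instance of the game
technique surveyed in~\cite{games}. It is relevant because $A$ is
$(1,k)$-recursive iff there are $2^k-1$ \emph{total} programs such that,
for every $\bar x$, one of them maps $\bar x$ to $A(\bar x)$.
In~\cite{ver} an object is steered away from the values of a few total
programs. The changes that one does not control are treated as moves of
an adversary who increases some counters, and the number of these moves
is bounded by counting programs. We follow the same plan.
However, in~\cite{ver} the language is built in the course of the proof,
which leaves the adversary only a small share of the moves. Here the
language is given, and the adversary may have vastly more programs than
we do. Two new ingredients make up for this: a way to use the same
programs any number of times, and a strategy that wins whatever the
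adversary's limits are.

Section~\ref{s2} fixes the terminology. Section~\ref{s3} contains the
theorems and their proofs, and Section~\ref{s4} lists some questions.
In Appendix~\ref{s5} we find the winner of our game on a given finite
board in two special cases.

\section{Preliminaries}\label{s2}

We identify a partial function from $\N$ to $\N$ with its graph.
A \emph{numbering} is a sequence $\ph$ of partial functions such that
$(x,y)\mapsto\ph_x(y)$ is partial computable.
By $\ph_{x,s}$ we denote the finite part of $\ph_x$ enumerated in $s$
steps. Thus $\ph_{x,s}\subseteq\ph_{x,s+1}$ and
$\bigcup_s\ph_{x,s}=\ph_x$.

Fix a standard G\"odel numbering $\psi$. A numbering $\ph$ is
\begin{itemize}
\item a \emph{G\"odel numbering} if $\psi_e=\ph_{t(e)}$ for some total
computable $t$ and all $e$;
\item \emph{computably bounded} if, for some total computable $t$, every
$\psi_e$ has a $\ph$-program $x\le t(e)$;
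\item \emph{optimal} (or has the \emph{Kolmogorov property}) if this
holds with a linear function $t$.
\end{itemize}
G\"odel numberings and optimal numberings are computably bounded.

Our proof needs only two properties of minimal programs.
Call $A\subseteq\N$ a \emph{set of short programs} if there are a
numbering $\ph$, a computable linear order $\prec$ on $\N$ and a total
$0'$-computable function $t$, the \emph{bound}, such that for every $e$:
\begin{enumerate}
\item[(1)] among the $\ph$-programs for $\psi_e$ there is a
$\prec$-first one, and it belongs to $A$;
\item[(2)] if $x\in A$ and $\ph_x=\psi_e$, then $x\le t(e)$.
\end{enumerate}
Let $\ph$ be computably bounded by means of a function $t_0$.
Then the following are sets of short programs.
\begin{itemize}
\item The set $\MIN_\ph$. Take the usual order and $t=t_0$.
\item Any set $A\supseteq\MIN_\ph$ for which there is a total computable
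$h$ such that $x\le h(y)$ whenever $x\in A$ and $\ph_x=\ph_y$.
Take the usual order and $t(e)=\max_{y\le t_0(e)}h(y)$.
An example is the set of programs whose binary length is at most twice
the least possible one.
\item The set $\{x\mid \sigma(x)\le\sigma(y)\text{ whenever }
\ph_y=\ph_x\}$, where the ``size'' $\sigma:\N\to\N$ is a total
computable function taking each value finitely many times.
Order the programs by size, breaking ties by the usual order, and let
$t(e)$ be the largest $x$ with
$\sigma(x)\le\max_{y\le t_0(e)}\sigma(y)$.
\end{itemize}

As usual, $C(v|u)$ is the least length of a binary program that maps $u$
to $v$, in a fixed optimal language. The total conditional complexity
$\CT(v|u)$ counts only programs that halt on all inputs.
A superscript indicates an oracle.
Let $J(e)$ be the output of the $e$th oracle machine on input $e$ with
oracle $0'$. A total function $h$ is \emph{diagonally noncomputable
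relative to $0'$} if $h(e)\ne J(e)$ whenever $J(e)$ is defined.
No such function is $0'$-computable.

We need four classical facts (see e.g.~\cite{dh}).
\begin{itemize}
\item \emph{The limit lemma.} For every partial $0'$-computable function
$u$ there is a total computable function $(s,e)\mapsto u_s(e)$ such that,
whenever $u(e)$ is defined, $u_s(e)=u(e)$ for all large $s$.
\item \emph{The recursion theorem} (combined with the $s$-$m$-$n$
theorem). An algorithm that enumerates a family of partial functions
$P_{e,i,j}$ may use a total computable function $g$ with
$\psi_{g(e,i,j)}=P_{e,i,j}$.
\item \emph{Arslanov's criterion, relativized to $0'$.}
If $X\in\Sigma^0_2$ and $X\oplus0'$ computes a function that is
diagonally noncomputable relative to $0'$, then
$X\oplus0'\equiv_T0''$.
\item \emph{The low basis theorem, relativized to $0'$.}
Every partial $0'$-computable function with values in $\{0,1\}$ has a
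total $\{0,1\}$-valued extension $p$ with $(p\oplus0')'\equiv_T0''$.
\end{itemize}
The last two are used only in Theorem~\ref{th-oracles}.

\section{Results}\label{s3}

\begin{theorem}\label{th-main}
For every G\"odel numbering $\ph$ and every $k\ge1$, the set $\MIN_\ph$
is not $(1,k)$-recursive.

More generally, let $A$ be a set of short programs with bound $t$, and
let $f$ be any $k$-approximation to $A$. Then $f\oplus t$ computes a
function that is diagonally noncomputable relative to $0'$.
In particular, $f$ is not $0'$-computable.
\end{theorem}

\begin{proof}
It suffices to prove the general statement. Fix $k$ and $A$, together
with $\ph$, $\prec$ and $t$.
A \emph{table} is a function from a finite set of $k$-tuples to
$\{0,1\}^k$. We identify tables with natural numbers by a computable
bijection, and we let a table answer $0^k$ outside its domain.
A table $F$ \emph{fails} at $\bar x$ if $F(\bar x)$ and $A(\bar x)$
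differ in all $k$ positions.
We will find a total $t$-computable function $b$ with the following
property:
\begin{itemize}
\item[$(*)$] if $J(e)$ is defined, then the table $J(e)$ fails at some
$k$-tuple of numbers not exceeding $b(e)$.
\end{itemize}
This is enough. Indeed, let $h(e)$ be the restriction of $f$ to the
$k$-tuples of numbers not exceeding $b(e)$. The table $h(e)$ fails at
none of these tuples, so $h(e)\ne J(e)$ whenever $J(e)$ is defined.
Clearly $h$ is computable from $f\oplus t$.

The construction below is uniform in $e$, so we fix $e$ and mostly omit
it from the notation. For every $i\in\N$ we enumerate subsets
$P_{i,0},P_{i,1},P_{i,2},\dots$ of the constant function
$L_i=\N\times\{i\}$. They form the $i$th \emph{group}. The function
$P_{i,0}$ is the \emph{copier} of the group, and the other functions
are its \emph{baits}. By the recursion theorem we know a
$\psi$-program $g(e,i,j)$ for $P_{i,j}$. Let
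\begin{align*}
c_i&=t(g(e,i,0)), & m_i&=c_i+2,\\
b_i&=\max_{1\le j\le m_i}t(g(e,i,j)), & l_i&=2m_i(b_i+1).
\end{align*}
Whatever we enumerate, properties (1) and (2) give the following for the
resulting functions.
\begin{itemize}
\item[(A)] If $1\le j\le m_i$, then the $\prec$-first $\ph$-program for
$P_{i,j}$ belongs to $A$ and is at most $b_i$.
\item[(B)] If $x>c_i$ and $\ph_x=P_{i,0}$, then $x\notin A$.
\end{itemize}

The idea is as follows. If the first $m_i$ baits are different, then the
first program $x$ for one of them exceeds $c_i$. We can leave $x$ in
$A$ by doing nothing, or expel it by letting the copier copy $\ph_x$.
Doing this in $k$ groups at once, we make all answers of the table wrong.
The numbering may react by changing the first program for a bait that we
left alone. As long as the baits of group $i$ stay the same, this can
happen at most $l_i$ times. A copier that has been used can be used again
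once we enlarge the baits of its group, but this gives the numbering
another $l_i$ moves in that group. We arrive at the following game.

\emph{The rules of the game.}
The \emph{$k$-game} is specified by a sequence of natural numbers
$l_0,l_1,\dots$, called \emph{limits}. For every $i\in\N$ there is a
counter, which initially holds 0. In each round Alice names $k$ different
counters. Bob chooses one of them and adds 1 to it, and the other $k-1$
named counters are set to 0. Alice wins as soon as the value of some
counter $i$ exceeds $l_i$. If this never happens, Bob wins.

\begin{lemma}\label{l-game}
For every $k\ge1$ and every sequence of limits, Alice has a winning
strategy that names only counters from a finite set $Y$ and is described
by a finite decision tree. An algorithm with oracle access to the limits
can find $Y$ and this tree.
\end{lemma}

Apply the lemma to the limits defined above and put
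$b(e)=\max_{i\in Y}b_i$. This function is computable from $t$.
The \emph{setup} consists of the set $Y$, Alice's strategy, the numbers
$c_i,m_i,b_i,l_i$ for $i\in Y$, and the table $F=J(e)$.

The construction has to run without an oracle. It proceeds in stages, and
at stage $s$ it uses the setup computed from the approximations $t_s$
and $J_s(e)$ provided by the limit lemma. This computation terminates,
since Lemma~\ref{l-game} applies to any limits. The computation of the
true setup asks for finitely many values of $t$. Hence, if $J(e)$ is
defined, then from some stage on we use the true setup.

\emph{Renewing a group.}
To \emph{renew} group $i$, we choose $N$ larger than all arguments at
which any function of the group has been defined so far, and extend
$P_{i,j}$ to $\{0,\dots,N+j\}\times\{i\}$ for $j=1,\dots,m_i$.
After that the current finite functions satisfy
\begin{equation}\label{eq-chain}
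P_{i,0}\subsetneq P_{i,1}\subsetneq\dots\subsetneq P_{i,m_i}.
\end{equation}
Baits change only at renewals. At stage $s$ we watch the set
$$
Z_i=\{(x,j)\mid x\le b_i,\ 1\le j\le m_i,\
\ph_{x,s}\text{ equals the current }P_{i,j}\}.
$$

\emph{Starting a play.}
We start a new play of the game at stage 0, at every stage when the setup
changes, and in case (b) below. To do so, we abandon the previous play,
renew all groups $i\in Y$, set all counters to 0, and launch Alice's
strategy from the beginning.

\emph{Playing a round.}
Let $I\subseteq Y$ be the set of $k$ counters named by the strategy.
The round has two steps.

Step 1. We wait for a stage $s$ at which, for all $i\in I$ and all
$j=1,\dots,m_i$, there is an $x$ with $(x,j)\in Z_i$. Let $x_{i,j}$ be
the $\prec$-first such $x$. For a fixed $i$ these $c_i+2$ numbers are
pairwise different, because the baits are. So one of them exceeds $c_i$.
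Choose such a number and call it $x_i$. The numbers $x_i$, $i\in I$, are
also pairwise different, since $\ph_{x_i,s}$ is a non-empty subset of
$L_i$. Listed in the order of increasing $i$, they form a $k$-tuple
$\bar x$. The string $F(\bar x)$ gives each $i\in I$ a \emph{label},
0 or 1.

Step 2. At every subsequent stage $s$, for every $i\in I$ with label 1,
we add $\ph_{x_i,s}\cap L_i$ to the copier $P_{i,0}$.
This goes on until one of the following events occurs (if several occur
at once, we pick one).
\begin{itemize}
\item[(a)] The set $Z_i$ changes for some $i\in I$ with label 0.
We regard this as Bob's choice of counter $i$. Thus we add 1 to this
counter, set the other counters from $I$ to 0, renew their groups,
and go to the next round.
\item[(b)] We see that $\ph_{x_i,s}\not\subseteq L_i$ for some $i\in I$
with label 1. Then we start a new play.
\end{itemize}
This completes the construction. A copier grows only in a round in which
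its group has label 1, and the group is renewed before it is used again.
Therefore~\eqref{eq-chain} holds for all $i\in Y$ at the beginning of
every round.

Assume now that $J(e)$ is defined, and let us verify $(*)$.

\emph{There is a last play.}
Once the setup has stabilized, new plays are caused only by event (b).
Each program $x\le b(e)$ causes this event at most once. Indeed, after
the event $\ph_{x,s}$ takes two different values, so it never equals a
bait again. Thus there is a last play, and it uses the true setup.

\emph{This play has a last round.}
Consider a period during which group $i$ is not renewed. Its baits are
fixed and the sets $\ph_{x,s}$ only grow. So each pair $(x,j)$ enters
$Z_i$ at most once and leaves it at most once, and $Z_i$ changes at most
$2m_i(b_i+1)=l_i$ times. Counter $i$ is set to 0 at every renewal of
group $i$, and each of its increments is caused by a new change of
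$Z_i$. Hence its value never exceeds $l_i$, that is, Alice never wins.
But she follows a winning strategy, and all Bob's moves are legal.
Consequently, some round is never completed.

\emph{In this round the table fails.}
During the last round the baits already have their final values.
By (A), for $i\in I$ and $1\le j\le m_i$ the finite function $P_{i,j}$
has a $\ph$-program not exceeding $b_i$. So Step 1 terminates,
and it is Step 2 that lasts forever. Let $i\in I$.

Suppose that $i$ has label 0. Then $Z_i$ never changes after Step 1.
Since the baits are finite, $Z_i$ consists exactly of the pairs $(x,j)$
with $x\le b_i$, $1\le j\le m_i$ and $\ph_x=P_{i,j}$.
By (A), $x_{i,j}$ is the $\prec$-first of all $\ph$-programs for
$P_{i,j}$, and it belongs to $A$. In particular, $x_i\in A$.

Suppose that $i$ has label 1. As (b) does not occur,
$\ph_{x_i}\subseteq L_i$, so all of $\ph_{x_i}$ is added to the copier.
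By~\eqref{eq-chain}, everything the copier contained before was already a
part of $\ph_{x_i}$. Hence $P_{i,0}=\ph_{x_i}$ in the limit.
Since $x_i>c_i$, property (B) gives $x_i\notin A$.

So $F$ fails at $\bar x$, and $x_i\le b_i\le b(e)$ for all $i\in I$.
This proves $(*)$, and the theorem is reduced to Lemma~\ref{l-game}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l-game}]
We define finite intervals of $\N$, called \emph{$k$-boards}, by
induction on $k$. A 1-board is a one-element set. The $k$-board starting
at $n$, for $k>1$, is
$$
Y=\{n\}\cup Y_1\cup\dots\cup Y_{l_n+1},
$$
where $Y_1,\dots,Y_{l_n+1}$ are consecutive disjoint $(k-1)$-boards
and $Y_1$ starts at $n+1$. (This resembles the definition of large sets
by Ketonen and Solovay~\cite{ks}.)
We prove by induction on $k$ that Alice can win the $k$-game naming only
counters from a given $k$-board, \emph{whatever the initial values of the
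counters are}.

For $k=1$ Bob has no choice, and Alice names the only counter of the
board until it exceeds its limit.

Let $k>1$ and let $Y$ be as above. For $d=0,1,\dots,l_n+1$ we construct
a procedure $S_d$ with the following properties. It names only counters
from $\{n\}\cup Y_1\cup\dots\cup Y_d$. From any position it stops after
finitely many rounds, and at that moment either Alice has won or the
value of counter $n$ is at least $d$.
Then $S_{l_n+1}$ is the required strategy.

The procedure $S_0$ stops at once. The procedure $S_{d+1}$ simulates
Alice's winning strategy for the $(k-1)$-game on the board $Y_{d+1}$,
starting from the current values of those counters.
Suppose that the simulated strategy wants to name a set
$I\subseteq Y_{d+1}$ of $k-1$ counters. Alice first runs $S_d$, which
does not touch $Y_{d+1}$. Unless she has won, counter $n$ now holds at
least $d$. She then names $I\cup\{n\}$.
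\begin{itemize}
\item If Bob chooses $n$, then this counter reaches at least $d+1$,
and $S_{d+1}$ stops.
\item If Bob chooses a counter from $I$, then the effect on $Y_{d+1}$ is
that of a legal answer in the $(k-1)$-game, and the simulation goes on.
\end{itemize}
If the first case never occurs, the simulated strategy wins after
finitely many rounds, and this is a win in the real game too.
So $S_{d+1}$ has the required properties.

The $k$-board starting at 0 and the strategy on it are computed from the
limits by the recursion just described. Every play against this strategy
is finite, and Bob has $k$ options in each round. By K\"onig's lemma the
tree of all plays is finite, so it can be written out.
\end{proof}

\begin{remark}
Every subset of $L_i$ is both a partial function and a set of pairs.
If $\ph$ and $\psi$ are taken to be numberings of the computably
enumerable subsets of $\N\times\N$, the proof goes through unchanged.
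So Theorem~\ref{th-main} holds also for minimal indices of computably
enumerable sets.
\end{remark}

\begin{remark}
The oracle $0'$ cannot be replaced by $0''$ in either of its two roles.
The set $\MIN_\ph$ belongs to $\Sigma^0_2$, so it has a $0''$-computable
approximation. And if $0''$-computable bounds $t$ were allowed, then
$\MIN_\ph$ would be a set of short programs for every numbering of all
partial computable functions. This includes Friedberg's numbering
without repetitions~\cite{fri}, for which $\MIN_\ph=\N$.
\end{remark}

The next theorem really needs the oracle $0'$ in Theorem~\ref{th-main}.
Indeed, the halting problem is not $(1,k)$-recursive either, but $k$ of
its instances can be solved with probability at least $1/(k+1)$ by
guessing how many of them halt.

\begin{theorem}\label{th-guess}
Let $A$ be a set of short programs, for instance $A=\MIN_\ph$ for a
G\"odel numbering $\ph$, and let $k\ge1$.
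\begin{enumerate}
\item[\textup{(a)}] For every probabilistic algorithm there is a
$k$-tuple $\bar x$ on which it outputs $A(\bar x)$ with probability at
most $2^{-k}$.
\item[\textup{(b)}] There is no oracle with which one can compute
$A(\bar x)$ for all $k$-tuples $\bar x$ using fewer than $k$ queries on
each tuple. That is, $A$ is superterse in the sense of~\cite{bggo}.
\item[\textup{(c)}] There are $k$-tuples $\bar x$ and $\bar y$ with
$C(A(\bar x)|\bar x)\ge k$ and $\CT^{0'}(A(\bar y)|\bar y)\ge k$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $v$ be any total $0'$-computable function from $k$-tuples to
$\{0,1\}^k$. Then $v(\bar x)=A(\bar x)$ for some $\bar x$. Otherwise,
inverting all bits of $v(\bar x)$, we would get a $0'$-computable
$k$-approximation to $A$.

(a) The probability that the algorithm outputs a given string on input
$\bar x$ is lower semicomputable. So $0'$ can tell whether it exceeds
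$2^{-k}$. This cannot be the case for all $2^k$ strings. Let $v(\bar x)$
be the first $k$-bit string whose probability is at most $2^{-k}$.

(b) If we answered the queries by tossing a coin, we would get
$A(\bar x)$ with probability at least $2^{-(k-1)}$ for every $\bar x$.
This contradicts (a).

(c) There are fewer than $2^k$ programs of length less than $k$.
For the first inequality, let $v(\bar x)$ be the first $k$-bit string
that none of them outputs on $\bar x$. For the second one, fix the
finite list of those programs of length less than $k$ that are total
with oracle $0'$, and define $v$ in the same way for this list.
In both cases $v$ is $0'$-computable.
\end{proof}

In contrast, $C^{0'}(\MIN_\ph(\bar y)|\bar y)\le\log_2k+O(1)$ for all
$k$-tuples $\bar y$. Indeed, $\MIN_\ph$ is enumerable with oracle $0'$,
so it suffices to know how many entries of $\bar y$ are minimal.
Thus, relative to $0'$, minimal programs exhibit a gap between plain and
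total conditional complexity of the kind studied in~\cite{ver}, and they
do so in every G\"odel numbering.

\begin{theorem}\label{th-oracles}
Let $\ph$ be a computably bounded numbering. Call an oracle \emph{useful}
if it computes a $k$-approximation to $\MIN_\ph$ for some $k$.
\begin{enumerate}
\item[\textup{(a)}] For $X\in\Sigma^0_2$, the oracle $X\oplus0'$ is
useful iff $X\oplus0'\equiv_T0''$.
\item[\textup{(b)}] The useful oracles form a set of measure zero.
\item[\textup{(c)}] There is a useful oracle $X$ with $X'\equiv_T0''$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) One direction follows from Theorem~\ref{th-main} and Arslanov's
criterion, and the other one from $\MIN_\ph\le_T0''$.

(b) We use the standard majority vote argument. If the measure is
positive, then there are a number $k$ and a single machine that computes
a $k$-approximation for a set of oracles of positive measure.
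By the Lebesgue density theorem, after building a finite prefix of the
oracle into the machine, we may assume that this measure exceeds
$1-2^{-k-1}$. Then for every $\bar x$ some $k$-bit string is output with
probability greater than $2^{-k-1}$, and we can find such a string
effectively. The string that is wrong in all positions has probability
less than $2^{-k-1}$. We get a computable $k$-approximation, contrary to
Theorem~\ref{th-main}.

(c) This well-known argument applies to any $\Sigma^0_2$ set.
Enumerate $\MIN_\ph$ with oracle $0'$, one element at a time.
For $x\ne y$ wait until one of $x,y$ appears, and output 1 if it is $x$
and 0 if it is $y$. The low basis theorem gives a total
$\{0,1\}$-valued extension $p$ of this partial function such that
$X=p\oplus0'$ satisfies $X'\equiv_T0''$. Consider the labels
$(p(x,y),1-p(x,y))$. If exactly one of $x,y$ is minimal, then both labels
are correct. Otherwise exactly one of them is.
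\end{proof}

\section{Open problems}\label{s4}

1. Describe all useful oracles. By the proof of
Theorem~\ref{th-oracles}(c), every oracle of PA degree relative to $0'$
is useful. Does the converse hold for every G\"odel numbering?

2. Is there a G\"odel numbering in which the set of programs that are
minimal up to finite differences of the computed functions is
$(1,k)$-recursive for some $k$?

3. For $k\ge3$, find the winner of the $k$-game on a given finite set of
counters with arbitrary limits.

\appendix

\section{The game on a given finite board}\label{s5}

In Lemma~\ref{l-game} the board is chosen after the limits. Here we fix
the board and find the winner in two cases.

\begin{theorem}\label{th-board}
Consider the $k$-game in which only $N\ge k$ counters are available.
\begin{enumerate}
\item[\textup{(a)}] If $k\ge2$ and all limits equal $l$, then Alice has a
winning strategy iff $N\ge(l+1)(k-1)+1$.
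\item[\textup{(b)}] If $k=2$ and $l$ is the least of the limits, then
Alice has a winning strategy iff $N\ge l+2$.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Bob's strategy.}
Bob always chooses a named counter with the least value. Let $n_d$ be the
number of counters holding at least $d$. We claim that
$n_d\le N-d(k-1)$ whenever $n_d>0$. This is true initially.
Suppose that Bob raises a counter from $d-1$ to $d$. Among the numbers
$n_0,n_1,\dots$ only $n_d$ can grow. Before the move all $k$ named
counters held at least $d-1$, and $k-1$ of them are now 0. So the new
$n_d$ is at most the old $n_{d-1}$ minus $k-1$, which proves the claim.
Thus no counter reaches $l+1$ unless $N\ge(l+1)(k-1)+1$.
This gives the ``only if'' parts of both statements.

\emph{Alice's strategies.}
For (a), we show by induction on $d$ that with any $d(k-1)+1$ counters,
from any position, Alice can make one of them hold at least $d$.
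For $d=0$ there is nothing to do. Given $(d+1)(k-1)+1$ counters, she
applies the induction hypothesis $k$ times, each time putting the
resulting counter aside. At most $k-1$ counters have been put aside
before each application, so enough of them remain. Then she names these
$k$ counters, and one of them reaches at least $d+1$.

For (b), she uses the strategy from the proof of Lemma~\ref{l-game}.
A counter with limit $l$ plays the role of $n$, and any $l+1$ other
counters serve as the 1-boards.
\end{proof}

\begin{remark}
The simple strategy from part (a) would not suffice for
Theorem~\ref{th-main}. Different groups have different baits, so the
largest limit of $N$ groups is greater than $N$. The point of
Lemma~\ref{l-game} is that the number of sub-boards depends only on the
limit of one counter, which is chosen before them.
\end{remark}

\end{document}
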